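\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}^{1}}
\newcommand{\dimH}{\dim_H}
\newcommand{\e}{\varepsilon}
\newcommand{\Inc}{\mathcal I}

\title[A short proof of dimension expansion]{A short proof of explicit dimension expansion for analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dimension expansion theorems of Li, Pham,
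Pham, and Shen. Let $f$ be real analytic near $[0,1]^k$, depend on every
variable, and be nowhere of the form $G(H_1(x_1)+\cdots+H_k(x_k))$. For
$k=2$ and Borel sets $A,B\subset[0,1]$ of positive dimension, we prove
\[
\dimH f(A\times B)\ge\min\{\tfrac23(\dimH A+\dimH B),1\},
\]
with positive Lebesgue measure when $\dimH A+\dimH B>3/2$. This single
formula contains their piecewise bound and improves it for common
dimensions between $2/3$ and $3/4$. For $k\ge3$ we recover
$\dimH f(A^k)\ge\min\{\frac32\dimH A,1\}$, with positive measure when
$\dimH A>2/3$. The only deep input is the Furstenberg set theorem for
transversal families. Two-ends inequalities, rectangular Katz--Tao
incidence theorems, and Fourier integral operators are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns lower bounds for the image of a product of Borel
sets under a real analytic function. We reprove the explicit bounds of
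Li, Pham, Pham, and Shen \cite[Theorems~1.3 and~1.5]{LPPS26} by a shorter
argument, which also strengthens the two-variable bound.

Addition shows that a hypothesis on the function is needed. There are
compact sets with $0<\dimH A=\dimH(A+A)<1$; see \cite{SS10}. Changes of
variable transfer this example to functions $G(H_1(x)+H_2(y))$. For all
other analytic functions of two variables, \cite{LPPS26} gives a lower
bound with four branches, two from incidence geometry and two from
Fourier analysis.

\textit{\textbf{Question.} Is there one estimate behind all four
branches, and can it be read off from the Furstenberg set theorem?}

We show that there is, by treating points and curves symmetrically.

\subsection{Dimension expansion}

For finite sets, Elekes and R\'onyai \cite{ER00} identified the
polynomials that fail to expand products. For the others, Raz, Sharir,
and Solymosi \cite{RSS16} obtained the exponent $4/3$, and Solymosi and
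Zahl \cite{SZ24} raised it to $3/2$. For Hausdorff dimension, Raz and
Zahl \cite{RZ24} proved expansion with an unspecified gain. Explicit
gains were found by M.-Q.~Pham \cite{Pha26} for sets of large dimension,
by Demeter and O'Regan \cite{DO26} for $x(x+y)$, and in \cite{LPPS26} in
general.

Throughout, $\Omega\subset\R^k$ is a connected open neighborhood of
$[0,1]^k$, and $f:\Omega\to\R$ is real analytic. Subscripts on $f$
denote partial derivatives. We always assume that $f_i\not\equiv0$ for
every $i$.

\begin{definition}
The function $f$ has \emph{analytic special form} if
\[
f=G\bigl(H_1(x_1)+\cdots+H_k(x_k)\bigr)
\]
on some nonempty open set where $f_1\cdots f_k\ne0$, with
$G,H_1,\ldots,H_k$ real analytic functions of one variable.
\end{definition}

\begin{theorem}\label{thm:two}
Let $k=2$. At least one of the following is true.
\begin{itemize}
\item[(i)] $f$ has analytic special form.
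\item[(ii)] All Borel sets $A,B\subset[0,1]$ of positive Hausdorff
dimension satisfy
\[
\dimH f(A\times B)\ge\min\left\{\frac23(\dimH A+\dimH B),1\right\},
\]
and $\Leb(f(A\times B))>0$ if $\dimH A+\dimH B>3/2$.
\end{itemize}
\end{theorem}

\begin{remark}
When $\dimH A,\dimH B\ge\alpha$, the theorem gives $\min\{4\alpha/3,1\}$.
The bound of \cite[Theorem~1.3]{LPPS26} is the same for $\alpha\le2/3$
and for $\alpha\ge3/4$. In between it is
$\max\{2\alpha-\alpha^2,2\alpha-1/2\}$, which is strictly smaller than
$4\alpha/3$. The exponent $\frac23(\dimH A+\dimH B)$ appears in
\cite[Theorem~1.3]{DO26} for $x(x+y)$ and dimensions at most $2/3$.
\end{remark}

The second theorem is \cite[Theorem~1.5]{LPPS26}. Its positive-measure
threshold is due to \cite{Pha26}.

\begin{theorem}\label{thm:many}
Let $k\ge3$. At least one of the following is true.
\begin{itemize}
\item[(i)] $f$ has analytic special form.
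\item[(ii)] Every Borel set $A\subset[0,1]$ with $\dimH A=\alpha>0$
satisfies
\[
\dimH f(A^k)\ge\min\left\{\frac{3\alpha}2,1\right\},
\]
and $\Leb(f(A^k))>0$ if $\alpha>2/3$.
\end{itemize}
\end{theorem}

The paper \cite{LPPS26} also contains a result under a stronger rank
hypothesis and applications to Jacobi operators. We do not treat those
here.

\subsection{Main ideas of the proofs}

The proofs in \cite{LPPS26} import three results: the Furstenberg
theorem of Orponen, Py\"or\"al\"a, and Yi \cite{OPY25}; a rectangular
incidence theorem of O'Regan, Wu, and Yi \cite{OWY26}, itself derived
from a two-ends inequality; and the $L^2$ theory of Fourier integral
operators. We use only the first.

\noindent\textbf{Functions of two variables.}
As in \cite{RSS16,DO26,LPPS26}, a near-collision
$f(x,a)\approx f(x',a')$ is an incidence between the point $(x,x')$ and
a curve indexed by $(a,a')$. Suppose that the inputs have dimension
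$s\le3/4$ and that $\delta$-incidences have probability $\delta^I$. If
the points on a typical curve formed a Frostman set, of dimension
$2s-I$, the Furstenberg theorem would give $I\ge((2s-I)+2s)/2$, that is,
$I\ge4s/3$.

These points may cluster. We measure the failure of the Frostman
condition by a number $d$, and the corresponding failure for the curves
through a typical point by $d^*$. Zooming in to the scale where $d$ is
attained restores the Frostman condition along curves and gains a factor
$\delta^d$. Applying the Furstenberg theorem at the remaining scales
loses at most $\delta^{-d^*}$. Since points and curves can be exchanged,
we may assume $d^*\le d$, and the gain pays for the loss.

This comparison of $d$ with $d^*$ is the new step. The zoom is a form of
the two-ends reduction used in \cite{DW24,DO26,OWY26}. Applying the
Furstenberg theorem on blocks of scales with increasing slopes is an
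established method; see \cite{OS26}, and \cite{WW25} for its use with
clustered shadings. Rectangles indexed by several scales appear in
\cite{CPZ25}. The rescaling of close pairs in
Subsection~\ref{sec:collisions} is taken from \cite{LPPS26}.

\noindent\textbf{Functions of three or more variables.}
The dimension bound needs only one application of the Furstenberg
theorem. Here we follow the idea of \cite[Lemma~4.1]{LPPS26}, in a
shortened form.

\noindent\textbf{Positive measure.}
Both thresholds come from one estimate for generalized projections, of
the kind introduced by Peres and Schlag \cite{PS00}. We prove it by
integration by parts.

\paragraph{\textbf{Organization.}}
Section~\ref{sec:prelim} states the Furstenberg theorem and proves two
elementary lemmas. Section~\ref{sec:fourier} contains the Fourier
estimate. Theorems~\ref{thm:many} and~\ref{thm:two} are proved in
Sections~\ref{sec:many} and~\ref{sec:two}, which are independent of each
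other.

\section{Preliminaries}\label{sec:prelim}

The symbols $\lesssim$, $\approx$, and $O(\cdot)$ hide constants
independent of the scales, and $o(1)$ refers to $\delta\to0$. A measure
$\mu$ is \emph{$s$-Frostman} if $\mu(B(z,\rho))\le C\rho^s$ for all
balls. We use three standard facts from \cite[Chapters~2 and~3]{Mat15}.
A Borel set of dimension greater than $s>0$ contains the compact support
of an $s$-Frostman probability. A set carrying a probability of finite
$s$-energy has dimension at least $s$. An $s$-Frostman measure on
$[0,1]$ satisfies
\begin{equation}\label{eq:ball}
\int_{|\xi|\le R}|\widehat\mu(\xi)|^2\,d\xi\lesssim R^{1-s},
\qquad R\ge1.
\end{equation}

\subsection{The Furstenberg theorem for transversal families}

Let $|E|_\delta$ denote the $\delta$-covering number. A nonempty set $E$
in a metric space is a \emph{$(\delta,t,C)$-set} if
$|E\cap B(z,\rho)|_\delta\le C\rho^t|E|_\delta$ for all $z$ and all
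$\delta\le\rho\le1$. A family in $C^2([-2,2])$ is \emph{transversal}
with constant $T$ if every difference $g$ of two members satisfies
\[
\|g\|_{C^2}\le T\bigl(|g(\theta)|+|g'(\theta)|\bigr)
\qquad\text{for all }\theta\in[-2,2].
\]
A \emph{shading} of a function is a collection of dyadic
$\delta$-squares in $[-1,1]^2$ that meet its graph. Put
\[
\gamma(s,t)=\min\left\{t,\frac{s+t}2,1\right\}.
\]
The next result extends the theorem of Ren and Wang \cite{RW23} from
lines to curves.

\begin{theorem}[{\cite[Theorem~1.11]{OPY25}}]\label{thm:OPY}
Given $s\in(0,1]$, $t\in[0,2]$, $T\ge1$, and $\eta>0$, there are
$\e,\delta_0>0$ with the following property for dyadic
$\delta\le\delta_0$. Let $\mathcal F$ be a
$(\delta,t,\delta^{-\e})$-set in the unit ball of $C^2([-2,2])$,
transversal with constant $T$. Suppose that each member has a shading
which is a $(\delta,s,\delta^{-\e})$-set of at least $M$ squares. Then
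the union of the shadings has at least $\delta^{\eta-\gamma(s,t)}M$
squares.
\end{theorem}

\subsection{Regular families of curves}\label{sec:regular}

We write points as $p=(x,y)$ and curve parameters as $\ell=(a,b)$. A
smooth function $h_\ell(x)$ of $(x,\ell)\in[-2,3]\times[0,1]^2$ is a
\emph{regular family} if, for all $x,\ell,\ell'$,
\begin{equation}\label{eq:regular}
|h_\ell(x)-h_{\ell'}(x)|+|h'_\ell(x)-h'_{\ell'}(x)|
\gtrsim|\ell-\ell'|.
\end{equation}
Our estimates depend on $h$ only through the constant here and bounds
for its derivatives.

Suppose that $h$ is smooth near $(x_0,\ell_0)$ and that
\[
\mathcal J(h)=\partial_ah\,\partial_{xb}h-\partial_bh\,\partial_{xa}h
\]
is nonzero there. On a small convex neighborhood, the derivative of
$\ell\mapsto(h_\ell(x),h_\ell'(x))$ stays close to a fixed invertible
matrix, which gives \eqref{eq:regular}. Thus $h$ becomes regular once a
small square about $\ell_0$ and an interval of the same length about
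$x_0$ are rescaled to unit size. If $h$ depends smoothly on a further
parameter $r$, this holds uniformly for $r$ near $0$.

Regular families stay transversal under magnification. For
$x_*\in[0,1]$ and $0<\lambda\le1$, let
$g(\theta)=\lambda^{-1}(h_\ell-h_{\ell'})(x_*+\lambda\theta)$. Then
\begin{equation}\label{eq:zoom}
|\ell-\ell'|+\|g\|_{C^2([-2,2])}\lesssim|g(\theta)|+|g'(\theta)|
\qquad\text{for all }\theta\in[-2,2].
\end{equation}
Indeed, \eqref{eq:regular} bounds the first term. Since
$\sup|g''|\lesssim|\ell-\ell'|$, Taylor's formula at $\theta$ bounds the
second.

\subsection{Discretization}

All pigeonholing of measures is done by the following standard lemma.
Fibers are always understood to be nonempty.

\begin{lemma}\label{lem:uniform}
Let $\delta$ be small and dyadic. Let $m,n$ be measures of mass $O(1)$,
each on $[0,1)$ or $[0,1)^2$, and let $S$ be a Borel set with
$(m\otimes n)(S)\ge\delta$. Let $F_1,\ldots,F_D$ be maps on pairs
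$(P,Q)$ of dyadic $\delta$-cubes, where
$(\log(1/\delta))^D=\delta^{-o(1)}$. Then there are numbers $e_1,e_2$
and a set $X$ of such pairs for which:
\begin{itemize}
\item[(a)] if $(P,Q)\in X$, then $P\times Q$ meets $S$,
$m(P)\approx\delta^{e_1}$, and $n(Q)\approx\delta^{e_2}$;
\item[(b)] $|X|\,\delta^{e_1+e_2}\ge\delta^{o(1)}(m\otimes n)(S)$;
\item[(c)] for each $i$, the fibers of $F_i|_X$ have the same size up to
a factor $\delta^{-o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Cubes of mass below $\delta^4$ carry total mass $O(\delta^2)$. The other
masses lie in $O(\log(1/\delta))$ dyadic ranges, so some set $X_0$
satisfies (a) and (b).

Put $M=(1+\log_2|X_0|)^D=\delta^{-o(1)}$. By pigeonholing, there are
numbers $n_i$ and a subset $X_1\subset X_0$ with $|X_1|\ge|X_0|/M$ such
that every fiber of $F_i|_{X_0}$ meeting $X_1$ has size in
$[n_i,2n_i)$. There are at most $|X_0|/n_i$ such fibers. Repeatedly
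delete from $X_1$ any fiber of any $F_i$ that has fewer than $n_i/(2DM)$
remaining elements. This removes at most $|X_0|/(2M)$ elements, and we
take $X$ to be what is left.
\end{proof}

\subsection{Analytic localization}

The next lemma is the only place where special form enters. Compare
\cite[Lemmas~3.2 and~9.4]{RZ24} and \cite[Theorem~4.4]{LPPS26}.

\begin{lemma}\label{lem:local}
Suppose that $f$ does not have analytic special form, and let
$K_1,\ldots,K_k\subset[0,1]$ be infinite compact sets. There is a point
of $K_1\times\cdots\times K_k$ at which $f_1\cdots f_k\ne0$ and
\begin{itemize}
\item[(a)] $\partial_{12}\log|f_1/f_2|\ne0$, if $k=2$;
\item[(b)] $\partial_i\log|f_j/f_l|\ne0$ for some distinct $i,j,l$, if
$k\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an open box on which $f_1\cdots f_k\ne0$, and suppose that the
expressions in (a) or (b) all vanish on it. Then
$u_i=\partial_i\log|f_i/f_j|$ is independent of $j\ne i$ and depends
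only on $x_i$. For $k=2$ this is the assumption. For $k\ge3$,
independence of $j$ is the assumption, and $\partial_lu_i=0$ for
$l\ne i$ follows by choosing $j\notin\{i,l\}$.

Choose $H_i(x_i)$ with $H_i''=u_iH_i'$ and with $H_i'=f_i$ at the center
of the box. The function $\log(f_i/H_i')-\log(f_j/H_j')$ has zero
gradient and vanishes at the center. Hence all first partial derivatives
of $f$ agree in the coordinates $z_i=H_i(x_i)$. It follows that $f$ is
constant on the convex slices $\{\sum z_i=c\}$, so $f=G(\sum z_i)$.
Restricting to coordinate lines shows that $G$ is analytic. This is a
contradiction.

Thus one of the expressions is not identically zero. Multiplying it by
$(f_1\cdots f_k)^3$ gives a nonzero analytic function on $\Omega$ that
vanishes wherever some $f_i$ does. If this function vanished on
$K_1\times\cdots\times K_k$, the identity theorem, applied in one
variable at a time, would make it vanish near $[0,1]^k$ and hence on
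$\Omega$.
\end{proof}

\section{A Fourier shell estimate}\label{sec:fourier}

The following proposition is a special case of the estimates of
\cite{PS00}. The proof is short enough to include.

\begin{proposition}\label{prop:shell}
Let $h$ be a regular family, let $n$ be $t$-Frostman on $[0,1]^2$, and
let $\nu$ be $s$-Frostman on $[0,1]$, where $0<t\le2$ and $0<s\le1$.
Write $\omega_x$ for the image of $n$ under $\ell\mapsto h_\ell(x)$.
For dyadic $R\ge1$,
\[
\iint_{R\le|\xi|\le2R}|\widehat{\omega_x}(\xi)|^2\,d\xi\,d\nu(x)
\lesssim R^{2-s-t}.
\]
\end{proposition}

\begin{proof}
Put
\[
W(x,\theta)=\widehat{\omega_x}(R\theta)
=\int e^{-2\pi iR\theta h_\ell(x)}\,dn(\ell).
\]
On an interval $J$ of length $1/R$ we have $\nu(J)\lesssim R^{-s}$ and
\[
\sup_{x\in J}|W|^2\lesssim R\int_J\bigl(|W|^2+|R^{-1}\partial_xW|^2\bigr)\,dx.
\]
It therefore suffices to show that
\[
\iint\chi(x,\theta)\bigl(|W|^2+|R^{-1}\partial_xW|^2\bigr)\,dx\,d\theta
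\lesssim R^{-t},
\]
where $\chi\ge0$ is smooth, equals one on
$[0,1]\times\{1\le|\theta|\le2\}$, and is supported in
$(-1,2)\times\{1/2<|\theta|<3\}$.

Expand the squares. For each pair $\ell,\ell'$ we obtain an integral in
$(x,\theta)$ with a uniformly smooth amplitude and with phase
$-2\pi R\,\theta(h_\ell-h_{\ell'})(x)$. By \eqref{eq:regular}, the
gradient of $\theta(h_\ell-h_{\ell'})(x)$ has length
$\gtrsim|\ell-\ell'|$, and all its derivatives are $O(|\ell-\ell'|)$.
Three integrations by parts bound the integral by
$O((1+R|\ell-\ell'|)^{-3})$. The Frostman condition shows that this has
$n\otimes n$-integral $O(R^{-t})$.
\end{proof}

\section{Dimension expansion for functions of three or more variables}
\label{sec:many}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Assume that (i) fails. Fix $0<s<\alpha$ and an $s$-Frostman probability
with compact support $K\subset A$. By Lemma~\ref{lem:local}, after
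relabeling the variables, there is $z\in K^k$ at which $f_1f_2\ne0$ and
$\partial_3\log|f_1/f_2|\ne0$. The function
$h_\ell(x)=f(a,b,x,z_4,\ldots,z_k)$ has
\[
\mathcal J(h)=f_1f_{23}-f_2f_{13}=-f_1f_2\,\partial_3\log|f_1/f_2|\ne0
\]
at $\ell=(z_1,z_2)$, $x=z_3$.

Restrict the measure to short intervals about $z_1,z_2,z_3$, normalize,
and rescale. Then $h$ is regular, and we have a $2s$-Frostman
probability $n$ on $[0,1)^2$ and an $s$-Frostman probability $\nu$ on
$[0,1)$. The law $\omega$ of $h_\ell(x)$ under $\nu\otimes n$ has
compact support $Z\subset f(A^k)$. Multiplying $f$ by a constant, we may
assume that $\|h_\ell\|_{C^2}<1/2$.

\noindent\emph{Positive measure.}
If $\alpha>2/3$, take $s>2/3$. The bounds $R^{2-3s}$ of
Proposition~\ref{prop:shell} are summable. Hence
$\omega=\int\omega_x\,d\nu(x)$ has an $L^2$ density, and $\Leb(Z)>0$.

\noindent\emph{Dimension.}
Let $u>\dimH Z$. Cover $Z$ by arbitrarily short dyadic intervals $J$
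with $\sum|J|^u\le1$, and group them by length. Since $\sum j^{-2}$
converges, there are arbitrarily small $\delta=2^{-j}$ for which a union
$Z_\delta$ of at most $\delta^{-u}$ dyadic $\delta$-intervals has
$\omega(Z_\delta)\ge j^{-2}$.

Apply Lemma~\ref{lem:uniform} to $\nu$, $n$, the set
$\{(x,\ell):h_\ell(x)\in Z_\delta\}$, and the single map
$(P,Q)\mapsto Q$. We get $|X|\ge\delta^{-e_1-e_2+o(1)}$, while only
$O(\delta^{-e_1})$ intervals $P$ and $O(\delta^{-e_2})$ squares $Q$ can
occur. Thus $\delta^{-e_2+o(1)}$ squares occur, and each is paired with
$\delta^{-e_1+o(1)}$ intervals.

For each such $Q$, choose $\ell\in Q$. Shade $h_\ell$ with one square
above each interval paired with $Q$. A ball of radius $\rho\ge\delta$
meets $O(\rho^{2s}\delta^{-e_2})$ of the squares $Q$, and an interval of
length $\rho$ meets $O(\rho^s\delta^{-e_1})$ of the intervals $P$. By
\eqref{eq:regular} and \eqref{eq:zoom}, the chosen curves form a
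transversal $(\delta,2s,\delta^{-o(1)})$-set, and their shadings are
$(\delta,s,\delta^{-o(1)})$-sets. Every shaded square lies above one of
the intervals $P$, at a height within $O(\delta)$ of $Z_\delta$.
Theorem~\ref{thm:OPY} now gives
\[
\delta^{-e_1-u}\gtrsim\delta^{-e_1-\gamma(s,2s)+o(1)}.
\]
Hence $u\ge\min\{3s/2,1\}$. Let $u\downarrow\dimH Z$ and then
$s\uparrow\alpha$.
\end{proof}

\section{Dimension expansion for functions of two variables}
\label{sec:two}

We first prove an incidence bound for measures and then apply it to
near-collisions.

\subsection{A symmetric incidence bound}

Two regular families $h,h^*$ form a \emph{dual pair} if
\[
|y-h_\ell(x)|\approx|b-h_p^*(a)|
\qquad\text{for all }p,\ell\in[0,1]^2.
\]
A measure $m$ on $[0,1)^2$ is \emph{$s$-fibered} if
$dm(x,y)=dm_x(y)\,d\nu(x)$, where $\nu$ and all the $m_x$ are
$s$-Frostman with a common constant. Such a measure is $2s$-Frostman.
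For every interval $J$ and continuous function $g$, it satisfies
\begin{equation}\label{eq:rect}
m\{(x,y):x\in J,\ |y-g(x)|\le\rho\}\lesssim|J|^s\rho^s.
\end{equation}

\begin{theorem}\label{thm:inc}
Let $h,h^*$ be a dual pair. Let $m$ be $s_1$-fibered and $n$ be
$s_2$-fibered, where $0<s_1,s_2\le1$. Put
\[
\beta=\min\left\{\tfrac23(s_1+s_2),1\right\},\qquad
\Inc(\delta)=(m\otimes n)\{(p,\ell):|y-h_\ell(x)|\le\delta\}.
\]
Then, for $\delta>0$:
\begin{itemize}
\item[(a)] $\Inc(\delta)\lesssim_\kappa\delta^\kappa$ for every
$0<\kappa<\beta$;
\item[(b)] $\Inc(\delta)\lesssim\delta$ if $s_1+s_2>3/2$.
\end{itemize}
The constants depend only on the exponents, the constants in the
hypotheses, and bounds for the derivatives of $h$ and $h^*$.
\end{theorem}

\begin{proof}[Proof of \textup{(b)}]
Take a Schwartz function $\varphi\ge\mathbf 1_{[-1,1]}$, and let
$\omega_x$ be as in Proposition~\ref{prop:shell}. By Fourier inversion,
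\[
\Inc(\delta)\le\iiint\varphi\Bigl(\frac{y-y'}\delta\Bigr)
\,dm_x(y)\,d\omega_x(y')\,d\nu(x)
\lesssim\delta\iint|\widehat{m_x}\,\widehat{\omega_x}|\,d\xi\,d\nu(x).
\]
The range $|\xi|\le1$ contributes $O(1)$ to the last integral. By
Cauchy--Schwarz, \eqref{eq:ball}, and Proposition~\ref{prop:shell}, the
shell $R\le|\xi|\le2R$ contributes at most a constant times
\[
(R^{1-s_1}R^{2-s_1-2s_2})^{1/2}=R^{3/2-s_1-s_2}.
\]
This is summable over dyadic $R$.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Integrating first in $y$ or in $b$ gives
$\Inc(\delta)\lesssim\delta^{\max\{s_1,s_2\}}$. This suffices if
$2\min\{s_1,s_2\}\le\beta$, since then $\max\{s_1,s_2\}\ge\beta$.
Otherwise, because $3\beta\le2s_1+2s_2$, we can choose $\sigma,\tau>0$
with
\begin{equation}\label{eq:exponents}
\sigma+\tau=\beta,\qquad\beta+\sigma\le2s_1,\qquad\beta+\tau\le2s_2.
\end{equation}
In particular, $\sigma\le s_1$ and $\tau\le s_2$.

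Since $\Inc$ is monotone, it is enough to prove
$\Inc(\delta)\le\delta^{\beta-o(1)}$ for $\delta=2^{-N^5}$,
$N\to\infty$. We may assume that $\Inc(\delta)\ge\delta$. The exponents
$u,v,w$ below lie in $\{0,1/N,\ldots,1\}$. The corresponding powers of
$\delta$ are dyadic, and consecutive ones differ by a factor
$\delta^{-o(1)}$.

\medskip
\noindent\textbf{Step 1: Boxes and entropy.}
Identify each dyadic $\delta$-square with its lower left corner. Let
$[\,\cdot\,]_u$ denote rounding down, in each coordinate, to a multiple
of $\delta^u$. For $u+w\le1$, define the \emph{box} of a pair $(p,\ell)$
by
\[
B_{u,w}=\Bigl([x]_u,\
\bigl[\bigl(\delta^{-u}h_\ell([x]_u),\,h_\ell'([x]_u)\bigr)\bigr]_w\Bigr).
\]
It is a function of $(\ell,[x]_u)$, and it determines $B_{u,w'}$ for
$w'\le w$. By \eqref{eq:zoom} with $\theta=0$, two pairs in the same box
satisfy
\begin{equation}\label{eq:box}
|\ell-\ell'|\lesssim\delta^w,\qquad
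|h_\ell-h_{\ell'}|\lesssim\delta^{u+w}
\quad\text{on }[x]_u+[0,\delta^u].
\end{equation}
Define $B^*_{u,w}$ in the same way, with points and curves exchanged.

Apply Lemma~\ref{lem:uniform} to the incidence set and to the $O(N^4)$
maps obtained by pairing any two, possibly equal, of
\[
p,\quad\ell,\quad[x]_u,\quad[a]_u,\quad B_{u,w},\quad B^*_{u,w}.
\]
We obtain a set $X$ of pairs with $|y-h_\ell(x)|\lesssim\delta$, and we
must show that $|X|\delta^{e_1+e_2}\le\delta^{\beta-o(1)}$.

Let $H$ be Shannon entropy for the uniform distribution on $X$, with
logarithms to base $1/\delta$. Part (c) of the lemma lets us read
entropies as counts. If $F$ and $G$ are among the maps above and $F$
determines $G$, then
\begin{equation}\label{eq:count}
\text{each fiber of $G$ consists of $\delta^{-H(F\mid G)+o(1)}$ fibers of $F$.}
\end{equation}

\medskip
\noindent\textbf{Step 2: Choosing the side and the scale.}
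Set
\[
d=\max_u\bigl(\sigma u-H([x]_u\mid\ell)\bigr),\qquad
d^*=\max_w\bigl(\tau w-H([a]_w\mid p)\bigr).
\]
Everything so far is symmetric under exchanging $(p,h,m,\sigma)$ with
$(\ell,h^*,n,\tau)$. We may therefore assume that $d^*\le d$.

Fix $u$ attaining $d$, and put $L=1-u$ and $B_w=B_{u,w}$. From now on
$v,w\le L$. The choice of $u$ gives
\begin{equation}\label{eq:shading}
H([x]_{u+v}\mid B_w)\ge H([x]_{u+v}\mid\ell,[x]_u)
=H([x]_{u+v}\mid\ell)-H([x]_u\mid\ell)\ge\sigma v.
\end{equation}
Define
\[
K(w)=H(p\mid B_w)-H(p\mid\ell,[x]_u),\qquad E(w)=H(B_w\mid p).
\]
The function $K$ is nonnegative and nonincreasing. By the chain rule,
\begin{equation}\label{eq:chain}
H(B_w)=E(w)-K(w)+\text{a quantity independent of }w.
\end{equation}
Since $h_\ell([x]_u)=y+O(\delta^u)$, the point $p$ leaves $O(1)$ choices
for $B_0$. By \eqref{eq:box}, the box $B_w$ leaves $O(1)$ choices for
$[a]_w$. Using $d^*\le d$, we conclude that
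\begin{equation}\label{eq:E}
E(0)=o(1),\qquad
E(w)\ge H([a]_w\mid p)-o(1)\ge\tau w-d-o(1).
\end{equation}

By \eqref{eq:box}, the squares $p$ occurring in one fiber of $B_w$ lie
within $O(\delta^{u+w})$ of a single graph, above an interval of length
$\delta^u$. By \eqref{eq:rect} and \eqref{eq:exponents}, their total
mass is $O(\delta^{(\beta+\sigma)u+\sigma w})$. Hence
\[
H(p\mid B_w)\le e_1-(\beta+\sigma)u-\sigma w+o(1).
\]
Also $H(\ell)\le e_2+o(1)$. Therefore, for every $w$,
\begin{align*}
\log_{1/\delta}|X|
&=H(\ell)+H([x]_u\mid\ell)+H(p\mid\ell,[x]_u)\\
&=H(\ell)+\sigma u-d+H(p\mid B_w)-K(w)\\
&\le e_1+e_2-\bigl(\beta u+d+K(w)+\sigma w\bigr)+o(1).
\end{align*}
It remains to find, for each fixed $\e>0$, an exponent $w$ with
\begin{equation}\label{eq:goal}
K(w)+\sigma w\ge\beta L-d-\e-o(1).
\end{equation}

\medskip
\noindent\textbf{Step 3: The Furstenberg theorem inside a box.}
Fix $t\in[0,2]$, and let $w_t$ be the least minimizer of $H(B_w)-tw$. We
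claim that
\begin{equation}\label{eq:block}
K(w_t)-K(w)\ge\gamma(\sigma,t)(w-w_t)-o(1)\qquad\text{for }w\ge w_t.
\end{equation}
Put $v=w-w_t$ and $\Delta=\delta^v$. It suffices to obtain an error
$\eta+o(1)$ for each fixed $\eta>0$. This is trivial if $v\le\eta$,
because $K$ is nonincreasing. We may thus assume that $v>\eta$, so that
$\delta^{o(1)}=\Delta^{o(1)}$.

Fix a fiber $Y$ of $B_{w_t}$. Let $x_*$ be the value of $[x]_u$ on $Y$,
and let $\ell_*$ be a curve occurring in $Y$. For each fiber
$Z\subset Y$ of $B_w$, choose a curve $\ell_Z$ occurring in $Z$, and set
\[
g_Z(\theta)=c\,\delta^{-u-w_t}(h_{\ell_Z}-h_{\ell_*})(x_*+\delta^u\theta).
\]
By \eqref{eq:zoom}, these functions form a transversal family with
constant $O(1)$, and $\|g_Z\|_{C^2}<1/2$ if the constant $c>0$ is small.

Let $v'\le v$. The fibers $Z$ with $g_Z$ in a given $C^2$ ball of radius
$\delta^{v'}$ lie in $O(1)$ fibers of $B_{w_t+v'}$. By \eqref{eq:count}
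and the minimality of $w_t$, their proportion among all $Z\subset Y$ is
at most
\[
\delta^{H(B_{w_t+v'})-H(B_{w_t})-o(1)}\le\delta^{tv'-o(1)}.
\]
For $v'=v$ the ball contains $g_Z$ for only $O(1)$ fibers $Z$. Thus
$\{g_Z\}$ is a $(\Delta,t,\Delta^{-o(1)})$-set.

Each value of $[x]_{u+v}$ on $Z$ determines a dyadic $\Delta$-interval
in the variable $\theta$. Shade $g_Z$ with one $\Delta$-square above
each of these intervals. By \eqref{eq:count}, this shading has
$\delta^{-H([x]_{u+v}\mid B_w)+o(1)}$ squares. By \eqref{eq:count} and
\eqref{eq:shading}, the proportion of them above a dyadic interval of
length $\delta^{v'}$ is at most
\[
\delta^{H([x]_{u+v'}\mid B_w)-o(1)}\le\delta^{\sigma v'-o(1)}.
\]
So the shadings are $(\Delta,\sigma,\Delta^{-o(1)})$-sets. By
Theorem~\ref{thm:OPY}, the number of squares in their union is at least
\[
\delta^{-\gamma(\sigma,t)v-H([x]_{u+v}\mid B_w)+o(1)}.
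\]

Each of these squares comes from a fiber of $(B_w,[x]_{u+v})$ in $Y$,
and that fiber involves $\delta^{-H(p\mid B_w,[x]_{u+v})+o(1)}$ distinct
points $p$. By \eqref{eq:box}, the map
\[
(x,y)\longmapsto
\bigl(\delta^{-u}(x-x_*),\ c\,\delta^{-u-w_t}(y-h_{\ell_*}(x))\bigr)
\]
sends all these points to within $O(\Delta)$ of the square. Thus each
point is counted for $O(1)$ squares. Counting the points that occur in
$Y$ gives
\begin{align*}
H(p\mid B_{w_t})
&\ge\gamma(\sigma,t)v+H([x]_{u+v}\mid B_w)+H(p\mid B_w,[x]_{u+v})-o(1)\\
&=\gamma(\sigma,t)v+H(p\mid B_w)-o(1),
\end{align*}
which is \eqref{eq:block}.

\medskip
\noindent\textbf{Step 4: Summing over slopes.}
Fix $0=t_0<\cdots<t_M=\sigma+2\tau$ with gaps at most $\e$ and with
$t_i=\sigma$ for some $i$. Then $t_M\le2$. The numbers
$\gamma_j=\gamma(\sigma,t_j)$ satisfy
\[
t_j=\gamma_j\quad(j\le i),\qquad
t_j=2\gamma_j-\sigma\quad(j\ge i),\qquad\gamma_M=\beta.
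\]
Write $w_j$ for $w_{t_j}$. We have $w_0=0$, and the minimizing property
gives
\[
v_j:=w_{j+1}-w_j\ge0,\qquad
H(B_{w_{j+1}})-H(B_{w_j})\le(t_j+\e)v_j.
\]
By \eqref{eq:block}, the drop $k_j=K(w_j)-K(w_{j+1})$ is at least
$\gamma_jv_j-o(1)$. Hence \eqref{eq:chain} gives
\[
E(w_{j+1})-E(w_j)\le(t_j+\e)v_j-k_j\le\e v_j+o(1)+
\begin{cases}0,&j<i,\\ k_j-\sigma v_j,&j\ge i.\end{cases}
\]
Summing over $j$ and using $E(0)=o(1)$, we obtain
\[
K(w_i)+\sigma w_i\ge E(w_M)+\sigma w_M+K(w_M)-\e-o(1).
\]
By \eqref{eq:E}, $E(w_M)+\sigma w_M\ge\beta w_M-d-o(1)$. By
\eqref{eq:block} with $w=L$, $K(w_M)\ge\beta(L-w_M)-o(1)$. Thus
\eqref{eq:goal} holds with $w=w_i$, and the proof is complete.
\end{proof}

\subsection{Near-collisions and the proof of Theorem~\ref{thm:two}}
\label{sec:collisions}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume that (i) fails. Fix $0<s_1<\dimH A$ and $0<s_2<\dimH B$. Let
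$\nu$ and $\mu$ be $s_1$- and $s_2$-Frostman probabilities with compact
supports in $A$ and $B$. We write the variables of $f$ as $(x,a)$ and
put $R_f=f_1/f_2$. Lemma~\ref{lem:local} gives a point $(x_0,a_0)$ in
the product of the supports at which $f_1f_2\ne0$ and
$\partial_{12}\log|R_f|\ne0$.

\noindent\emph{The dual pair.}
The function
\begin{align*}
\Phi_r(p,\ell)&=\frac{f(x+ry,a+rb)-f(x,a)}r\\
&=\int_0^1(yf_1+bf_2)(x+\theta ry,a+\theta rb)\,d\theta
\end{align*}
is smooth across $r=0$, with $\Phi_0=yf_1+bf_2$. It vanishes at $r=0$,
$p_0=(x_0,1)$, $\ell_0=(a_0,-R_f(x_0,a_0))$. Near this point, the
implicit function theorem describes its zero set both as $y=h_\ell(x)$
and as $b=h_p^*(a)$. Here $h$ and $h^*$ depend smoothly on $r$, and
\[
|\Phi_r(p,\ell)|\approx|y-h_\ell(x)|\approx|b-h_p^*(a)|.
\]
At $r=0$ we have $h_\ell(x)=-b/R_f(x,a)$ and $h^*_p(a)=-yR_f(x,a)$.
Since
\[
\mathcal J\bigl(b\,g(x,a)\bigr)=-bg^2\,\partial_{12}\log|g|,
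\]
both families have nonzero Jacobian at the base point. By
Subsection~\ref{sec:regular}, there are $r_0>0$ and equal squares $U,V$,
centered at $p_0,\ell_0$, with the following property. Once $U$ and $V$
are rescaled to unit size, $h,h^*$ form a dual pair, uniformly for
$0\le r\le r_0$.

\noindent\emph{The collision bound.}
Replace $\nu$ and $\mu$ by their normalized restrictions to short
intervals about $x_0$ and $a_0$, and let $\omega=f_*(\nu\otimes\mu)$.
Let $\beta$ be as in Theorem~\ref{thm:inc}. Take any $0<\kappa<\beta$,
or take $\kappa=1$ if $s_1+s_2>3/2$. In either case $\kappa<s_1+s_2$. We
claim that
\begin{equation}\label{eq:collision}
(\omega\otimes\omega)\{|z-z'|\le\delta\}\lesssim\delta^\kappa,
\qquad0<\delta\le1.
\end{equation}
Suppose that $|f(x',a')-f(x,a)|\le\delta$ and, by symmetry, that
$x'\ge x$. The mean value theorem gives a point $\zeta$ between $(x,a)$
and $(x',a')$ with
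\[
a'-a=-R_f(\zeta)(x'-x)+O(\delta).
\]
Choose $\lambda>1$ close to $1$, $C$ large, and the intervals
sufficiently short. If $r\le x'-x<\lambda r$ with $r\ge C\delta$, it
follows that $r\le r_0$ and
\[
p=\Bigl(x,\frac{x'-x}r\Bigr)\in U,\qquad
\ell=\Bigl(a,\frac{a'-a}r\Bigr)\in V,\qquad
|\Phi_r(p,\ell)|\le\frac\delta r.
\]
Let $m$ be the image of $r^{-s_1}\nu\otimes\nu$ under $(x,x')\mapsto p$,
restricted to $U$. Its fiber measure at $x$ gives an interval $J$ mass
at most $r^{-s_1}\nu(x+rJ)\lesssim|J|^{s_1}$. So $m$ is $s_1$-fibered,
uniformly in $r$. In the same way, $r^{-s_2}\mu\otimes\mu$ gives an
$s_2$-fibered measure $n$ on $V$.

By Theorem~\ref{thm:inc}, the collisions with $r\le x'-x<\lambda r$ have
mass $O(r^{s_1+s_2}(\delta/r)^\kappa)$. The sum over
$r\in\lambda^{\mathbb Z}\cap[C\delta,r_0]$ is $O(\delta^\kappa)$. The
remaining collisions have $|x'-x|+|a'-a|\lesssim\delta$, so their mass
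is $O(\delta^{s_1+s_2})$. This proves \eqref{eq:collision}.

\noindent\emph{Conclusion.}
The probability $\omega$ is carried by a compact subset of
$f(A\times B)$. By \eqref{eq:collision}, it has finite $u$-energy for
every $0<u<\beta$. Letting $s_1\uparrow\dimH A$ and $s_2\uparrow\dimH B$
gives the dimension bound.

If $\dimH A+\dimH B>3/2$, choose $s_1+s_2>3/2$ and $\kappa=1$. Then
\eqref{eq:collision} shows that the functions
$\omega*\delta^{-1}\mathbf 1_{[0,\delta]}$ are bounded in $L^2$ as
$\delta\to0$. Hence $\omega$ has an $L^2$ density, and
$\Leb(f(A\times B))>0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:two} also contains \cite[Theorem~1.1]{LPPS26}, where
$f_1f_2\ne0$ on $[0,1]^2$ and only a representation on the whole square
is excluded. Indeed, a local representation forces
$\partial_{12}\log|f_1/f_2|$ to vanish near the square, by analyticity.
The proof of Lemma~\ref{lem:local} then produces a representation on an
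open box containing it.
\end{remark}

\end{document}
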